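\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\Eis}{\mathrm{Eis}}
\newcommand{\OS}{\mathrm{OS}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Bb}{\overline{B}}

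\title{Multiple polylogarithms and the $K_{2n-2}$ groups of modular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brunault constructed elements of $K_4$ of modular curves from dilogarithms of cross-ratios of division values of the $\wp$ function. We treat all weights $n\geqslant3$. We prove that the Beilinson elements in $K_{2n-2}^{(n)}(Y(N))$ are represented by cocycles of multiple polylogarithms in such cross-ratios, once the level is multiplied by a constant depending only on $n$. The identity holds in $K$-theory and is unconditional. We also prove that for large $n$ classical polylogarithms of these cross-ratios do not suffice, whatever the level.
\end{abstract}

\maketitle

\section{Introduction}

Let $Y(N)$ be the modular curve of level $N\geqslant3$. In his work on the values $L(f,n)$ for modular forms $f$ of weight $2$, Beilinson \cite{Bei86} defined elements
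\[
\Eis^{0,0,n-2}(a,b)\in K_{2n-2}^{(n)}(Y(N))\cong H^2_{\mathcal M}(Y(N),\Q(n))\qquad(a,b\in(\Z/N\Z)^2).
\]
For $n=2$ they are symbols of Siegel units. For $n\geqslant3$ they are pushed forward from a power of the universal elliptic curve. Goncharov's conjectures \cite{Gon95} predict that they can also be written with polylogarithms of functions on $Y(N)$, but do not say which functions.

Brunault \cite{Bru20} proposed an answer for $n=3$. He introduced the modular units $u(a,b,c,d)=[\wp_a,\wp_b,\wp_c,\wp_d]$, which we call \emph{cross-ratio units}, and used them to triangulate the $3$-term relations between Siegel units in $K_2$. This gives cocycles $\sum\{u_i\}_2\otimes v_i$, and he conjectured that their classes in $K_4$ are proportional to the Beilinson elements. Brunault and Zudilin \cite{BZ23} showed that for generic $a,b$ the two regulator integrals from $0$ to $\infty$ agree up to an explicit multiple of $\zeta(3)$. Both papers raise the case $n\geqslant4$ as a problem. The relations in $K_2$ are studied further in \cite{Gon08,BPPS23,SV24,Xu26}. The comparison theorems of \cite{GR18,Bol24} apply to the function field in weights at most $4$, without control on the arguments of the polylogarithms.

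In this article we construct cocycles in every weight and identify their classes. Let $\cN(Y(M))$ be the commutative differential graded algebra (cdga) of algebraic cycles which computes the motivic cohomology of $Y(M)$, and let $\cL(Y(M))$ be the associated Bloch--Kriz Lie coalgebra. Let $\cP(M)\subset\cL(Y(M))$ be the span of the motivic iterated integrals
\[
I(\wp_{a_0};\wp_{a_1},\dots,\wp_{a_m};\wp_{a_{m+1}})\qquad(m\geqslant1),
\]
where the $a_i$ are distinct non-zero elements of $(\Z/M\Z)^2/\pm1$. These are multiple polylogarithms whose arguments are cross-ratio units. The definitions are recalled in Section~\ref{sec:complex}. For a Lie coalgebra $\fl$, we write $\Lambda\fl$ for its cochain algebra.

\begin{theorem}\label{main1}
For every $n\geqslant3$ there is an integer $d_n\geqslant1$ with the following property. Let $N\geqslant3$, let $a,b\in(\Z/N\Z)^2$, and put $M=d_nN$. There are a finite-dimensional Lie coalgebra $\fl$ over $\Q$, graded by positive weights, a weight-preserving morphism of cdgas $\rho\colon\Lambda\fl\to\cN(Y(M))$, and a cocycle $\xi\in\Lambda^2\fl$ of weight $n$, such that:
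\begin{enumerate}
\item the induced map $\rho_*\colon\fl\to\cL(Y(M))$ takes its values in $\cP(M)$;
\item the class of $\rho(\xi)$ in $K_{2n-2}^{(n)}(Y(M))$ is the pull-back of $\Eis^{0,0,n-2}(a,b)$.
\end{enumerate}
\end{theorem}

Thus $\rho_*\xi\in\Lambda^2\cP(M)$ is a polylogarithmic cocycle, and $\rho$ evaluates it in $K$-theory as a Massey product of modular units. The pull-back in (2) is injective. If the Beilinson--Soul\'e vanishing conjecture holds for $Y(M)$, then $\Lambda\cL(Y(M))$ is the $1$-minimal model of $\cN(Y(M))$, and the class of $\rho(\xi)$ depends only on $\rho_*\xi$. We avoid this conjecture by constructing $\rho$.

One would like to go further and obtain cocycles of the classical shape $\sum\{u_i\}_{n-1}\otimes v_i$, as in \cite{Bru20}. Our second result shows that this is impossible in large weight. Let $r_n(2)$ be Goncharov's regulator $1$-form \cite{Gon02}, recalled in \cite[Section 6.2]{Bru20}.

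\begin{theorem}\label{main2}
There is an absolute constant $n_0$ with the following property. Let $n\geqslant n_0$, and let $X$ be the compactification of $\Gamma(M)\backslash\mathcal H$ for any $M$. Let $\xi=\sum\{u_i\}_{n-1}\otimes v_i$ be a cocycle in Goncharov's weight $n$ complex of $\C(X)$, where the $u_i$ are cross-ratio units and the $v_i\in\C(X)^\times_\Q$ are arbitrary. Then
\[
\int_X r_n(2)(\xi)\wedge\overline\omega=0\qquad\text{for every }\omega\in\Omega^1(X).
\]
\end{theorem}

For the Beilinson elements, the corresponding integrals give non-zero multiples of the values $L(f,n)$ at suitable levels \cite{Bei86}. So Theorem~\ref{main1} needs multiple polylogarithms.

Let us describe the construction. To a finite set of vectors in $\Z^n$ we attach an algebraic cycle made of theta functions. This maps a version of the Lee--Szczarba resolution of the Steinberg module \cite{LS76} to the cycle algebra. The Beilinson elements come from the fundamental class of a unipotent group $U\cong\Z^{2n-4}$. We show that the Koszul dual of the relevant Orlik--Solomon algebra is projective over $\Q[U]$. This turns the fundamental class into a $2$-cocycle which is independent of the level. Finally, a rigidity argument shows that the entries of this cocycle are averages of iterated integrals on $\PP^1$.

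Several ideas come from earlier work. The use of elliptic correlators at torsion points, and their link with complexes attached to lattices, is due to Goncharov \cite{Gon08,Gon19}. Koszul duality for Steinberg modules was introduced in \cite{MNP20} and related to multiple polylogarithms in \cite{CRR25}. Symbols of theta functions on powers of an elliptic curve appear in \cite{Bei86,BL94,SV24}. The averaging over torsion points extends the method of \cite{Bru20}.

\subsection{Overview}
Section~\ref{sec:complex} contains the background. We construct the universal cocycle in Section~\ref{sec:universal} and the theta cycles in Section~\ref{sec:theta}. Section~\ref{sec:triang} expresses these cycles in terms of cross-ratio units. We prove Theorem~\ref{main1} in Section~\ref{sec:construction} and Theorem~\ref{main2} in Section~\ref{sec:classical}. Section~\ref{sec:persp} states what remains open.

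\section{The polylogarithmic complex and the Beilinson elements}\label{sec:complex}

We write $H^i(X,m)=H^i_{\mathcal M}(X,\Q(m))$ and put $j=n-2\geqslant1$. Let $E$ be the universal elliptic curve over $Y=Y(M)$, where for now $M$ is so divisible that all the torsion points considered are sections. When characters occur, we extend the coefficients to a cyclotomic field $\kk$ without changing the notation.

\subsection{The cycle algebra}
Let $\square=\PP^1\setminus\{1\}$. For $X$ smooth over $\Q$, consider the alternating cycles of codimension $m$ on $X\times\square^r$ which meet the faces properly in every fibre over $X$. We give them weight $m$ and degree $2m-r$. They form a presheaf $\cN_0$ of cdgas. It has transfers and homotopy invariant cohomology, and on function fields it is the algebra of \cite{BK94}. By Voevodsky's theorem \cite[Lecture 11]{MVW06}, it computes motivic cohomology locally for the Zariski topology. Let $\cN(X)$ be the Thom--Sullivan algebra of its Godement resolution. This cdga is functorial in $X$, receives $\cN_0(X)$, and has cohomology $H^*(X,*)$.

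For a cdga $A$ graded by weights, let $BA$ be the bar complex of its positive weight part. Let $\Bb A$ be the quotient of the positive weight part of $BA$ by shuffle products. In characteristic $0$ it is a natural direct summand of $BA$. If $A$ is free as a graded commutative algebra, with complex of indecomposables $Q$, then the projection $\Bb A\to Q[1]$ is a quasi-isomorphism. In particular $H^0(\Bb\Lambda\fl)=\fl$. We put $\cL(X)=H^0(\Bb\cN(X))$. Keeping only the words of length $m$ defines the \emph{symbol map}
\[
H^0(B\cN(X))_m\longrightarrow(\cO(X)^\times_\Q)^{\otimes m}.
\]

\subsection{Multiple polylogarithms}
Gangl, Goncharov and Levin \cite{GGL09} attach to distinct points $x_0,\dots,x_{m+1}$ of $\mathbf A^1$ a cocycle $I(x_0;x_1,\dots,x_m;x_{m+1})$ of weight $m$ and degree $0$ in the bar complex of the cycle algebra. It is given by a universal formula in the ratios $(x_i-x_0)/(x_{m+1}-x_0)$, so it makes sense over any base. They show that the coproduct is Goncharov's coproduct of iterated integrals. Hence $\cP(M)$ is a Lie subcoalgebra of $\cL(Y(M))$, and, with the usual sign conventions, the symbol $\mathcal S$ of $I$ is given by the recursion
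\begin{equation}\label{eq:symbol}
\mathcal S(x_0;x_1,\dots,x_m;x_{m+1})=\sum_{i=1}^m\mathcal S(x_0;\dots,\widehat{x_i},\dots;x_{m+1})\otimes\frac{x_{i+1}-x_i}{x_{i-1}-x_i}.
\end{equation}

\subsection{The Beilinson elements}\label{subsec:eis}
We recall the Eisenstein symbol \cite{Bei86,DS91,BL94} in a convenient form. For a character $\psi$ of a finite subgroup $A\subset E$, put $e_\psi=|A|^{-1}\sum_{t\in A}\psi(t)[t]$. These divisors are orthogonal idempotents for the convolution $*$.

Write $E^j=E^{j+1}/E$, with homogeneous coordinates $z_0,\dots,z_j$. Let $\epsilon$ be the projector attached to the sign character of $A^{j+1}\rtimes\fS_{j+1}$. It cuts out $\mathrm{Sym}^jh^1(E)$ from the motive of $E^j$, so $[m]^*$ acts by $m^j$ on its image. Let $O\subset E^j$ be the open set where $z_i-z_k\notin A$ for all $i\neq k$. Each stratum of the complement is fixed pointwise by a conjugate of a transposition. By localisation, $\epsilon H^*(E^j,*)=\epsilon H^*(O,*)$.

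Let $f_0,\dots,f_j\in\cO(E\setminus A)^\times_\Q$ have divisors $\beta_0,\dots,\beta_j$, and put $\beta=\beta_0*\dots*\beta_j$. Define
\[
\Eis^j(\beta)=\epsilon\{f_0(z_0-z_1),f_1(z_1-z_2),\dots,f_j(z_j-z_0)\}\in H^{j+1}(E^j,j+1).
\]
This depends only on $\beta$, and linearly. Indeed, decompose the $f_i$ under the action of $A$. A symbol of eigenvectors is killed by $\epsilon$ unless all their characters are equal and non-trivial. Every divisor of degree $0$ on $A$ occurs as some $\beta$. The class does not change when $A$ is enlarged, because torsion translations act trivially on the rational motivic cohomology of an abelian scheme.

Up to a non-zero rational factor, this is Beilinson's class. He starts from the same symbol and discards the components on which the isogenies do not act as on $\mathrm{Sym}^jh^1(E)$, and $\epsilon$ kills those components. The normalisation is irrelevant for Theorem~\ref{main1}.

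The convolution of the divisors $[m]^*\beta_i$ is $m^{2j}[m]^*\beta$. Pulling back the symbol by $[m]$ therefore gives the distribution relation
\begin{equation}\label{eq:distr}
\Eis^j([m]^*\beta)=m^{-j}\Eis^j(\beta).
\end{equation}
Since $m^2\beta-[m]^*\beta$ always has degree $0$, the map $\Eis^j$ has a unique extension to all torsion divisors which satisfies \eqref{eq:distr}. Let $\mathrm{pr}\colon E^j\to Y$ be the projection. We put
\[
\langle\beta,\beta'\rangle=\mathrm{pr}_*(\Eis^j(\beta)\cup\Eis^j(\beta'))\in H^2(Y,n),\qquad\Eis^{0,0,j}(a,b)=\langle[a],[b]\rangle.
\]

\begin{lemma}\label{lem:span}
Let $\ell,\ell'$ be distinct primes. Write $N\ell^2\ell'^2=cN'$, where $c$ is a power of $\ell$ and $\ell\nmid N'$, and let $\nu\geqslant2$ be the $\ell'$-adic valuation of $N'$. Every Beilinson element of level $N$ is a linear combination of classes
\[
\langle e_{\psi_1}*[a],\,e_{\psi_2}*[b]\rangle,
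\]
where $\psi_1,\psi_2$ are characters of $E[c]$ of orders $c$ and $c/\ell$, and $a,b\in E[N']$ have orders of $\ell'$-adic valuations $\nu$ and $\nu-1$.
\end{lemma}

\begin{proof}
Let $\mathcal E$ be the span of the classes $\Eis^j(e_{\psi_1}*[a])$ with $\psi_1,a$ as in the statement. For a character $\psi$ of $E[c]$ and $a\in E[N']$, relation \eqref{eq:distr} gives
\begin{align}
\Eis^j(e_\psi*[a])&=\ell'^{\,j}\sum_{\ell'a'=a}\Eis^j(e_{\psi^{\ell'}}*[a']),\label{eq:d1}\\
\Eis^j(e_\psi*[a])&=\ell^{-j-2}\sum_{\psi'^{\,\ell}=\psi}\Eis^j(e_{\psi'}*[\ell a])\qquad\text{if $\psi$ has order $<c$}.\label{eq:d2}
\end{align}
Suppose first that $\psi$ has order $c$. By \eqref{eq:d1} and descending induction on the valuation of the order of $a$, we have $\Eis^j(e_\psi*[a])\in\mathcal E$ whenever this valuation is positive. If it is zero, only one term on the right of \eqref{eq:d1} remains modulo $\mathcal E$. This term is obtained from $(\psi,a)$ by a permutation of finite order. As $\ell'^{\,j}$ is not a root of unity, we get $\Eis^j(e_\psi*[a])\in\mathcal E$ again. The same argument with \eqref{eq:d2} removes the condition on $\psi$. So $\mathcal E$ contains $\Eis^j([a])$ for all $a\in E[N]$.

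For the second factor, apply this argument at level $N\ell\ell'$. It produces characters of $E[c/\ell]$ of order $c/\ell$, and we pull them back to $E[c]$ by $[\ell]$, using \eqref{eq:distr}.
\end{proof}

\section{A universal cocycle}\label{sec:universal}

This section involves only linear algebra. Put
\[
W_\Z=\Z w_1\oplus\dots\oplus\Z w_j,\qquad V_\Z=\Z p\oplus\Z q\oplus W_\Z,\qquad S=V_\Z\setminus W_\Z,
\]
and let $W\subset V$ be the associated $\Q$-vector spaces. Let $U\cong\Hom(\Z^2,W_\Z)$ be the group of automorphisms of $V_\Z$ acting trivially on $W_\Z$ and on $V_\Z/W_\Z$. A \emph{flat} is a subspace of $V$ spanned by a subset of $S$. The non-zero flats are the subspaces not contained in $W$. For a flat $P$, let $U_P\subset\mathrm{GL}(P)$ be the image of its stabiliser in $U$.

A \emph{system} $F$ is a family of vector spaces (or complexes) $F_P$ indexed by the flats, with an action $u\colon F_P\to F_{uP}$ of $U$ which depends only on $u|_P$. Systems have a tensor product
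\[
(F\otimes F')_P=\bigoplus_{P=P_1\oplus P_2}F_{P_1}\otimes F'_{P_2},
\]
so that free algebras and bar complexes make sense. The stabiliser in $U_P$ of an ordered decomposition $P=\bigoplus P_i$ embeds in $\prod U_{P_i}$. Restriction and induction preserve projective modules, so we have the following fact.
\begin{itemize}
\item[$(*)$] If $F^i_{P_i}$ has projective dimension $\leqslant k_i$ over $\Q[U_{P_i}]$ for each $i$, then the sum of the $U_P$-translates of $\bigotimes_iF^i_{P_i}$ has projective dimension $\leqslant\sum k_i$ over $\Q[U_P]$.
\end{itemize}

\subsection{The algebra of spanning sets}
Let $\cA_P$ be generated by alternating symbols $[v_1,\dots,v_r]$, where the $v_i\in S$ span $P$. Such a symbol has weight $\dim P$ and degree $2\dim P-r$. The differential is the simplicial boundary, with the faces which do not span $P$ omitted. Concatenation makes $\cA$ a cdga in the category of systems. It is free on the sets of vectors whose matroid is connected. For $\Sigma\subset S$, let $\cA(\Sigma)$ be the part involving only vectors of $\Sigma$.

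Let $m=\dim P$. Up to a shift, $\cA_P$ computes the reduced homology of the poset $\mathcal T'_P$ of non-zero flats strictly contained in $P$. By Folkman's theorem this homology is concentrated in dimension $m-2$. It follows that $\cA$ maps quasi-isomorphically onto the Orlik--Solomon algebra $\OS$, with $\OS_P=\widetilde H_{m-2}(\mathcal T'_P)$ placed in degree $m$. The same holds for $\cA(\Sigma)$. We refer to \cite{Yuz01} for these facts and for the following description.

The space $H^0(B\cA)_P$ consists of the \emph{integrable} combinations of words $l_1\otimes\dots\otimes l_m$, where the $l_i$ are flats of dimension $1$ with sum $P$. Integrable means that for each $i$, once the plane $l_i+l_{i+1}$ and the other letters are fixed, the corresponding combination of the formal differences $(l_i)-(l_{i+1})$ vanishes. Put
\[
L=H^0(\Bb\cA).
\]
For finite $\Sigma$, the holonomy Lie algebra of $\Sigma$ has one generator $t_l$ for each line $l$ meeting $\Sigma$, and relations $[t_l,\sum_{l'\subset\Pi}t_{l'}]=0$ for the planes $\Pi\supset l$. The space $H^0(\Bb\cA(\Sigma))_P$ is dual to the span of the Lie monomials whose letters form a basis of $P$.

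\subsection{Generators}
Let $R_m\subset\Z^m$ be the set of indicator vectors $1_{[i,k]}$ of the intervals of $\{1,\dots,m\}$. Let $y_1,\dots,y_m$ be the coordinates on $\Z^m$, and put $y_{m+1}=0$. Expand \eqref{eq:symbol} as a combination of words in the differences $x_i-x_k$, delete the words involving $x_0$, and replace $x_i-x_k$ by $\pm(y_i-y_k)$. Each word is then a basis of the dual of $\Z^m$. We replace it by the dual basis, and call the result $s_m$.

\begin{lemma}\label{lem:word}
The element $s_m$ is an integrable combination of words in $R_m$. It is the sum of $1_{[1,m]}\otimes1_{[1,m-1]}\otimes\dots\otimes1_{[1,1]}$ and of words having a letter with first coordinate $0$.
\end{lemma}

\begin{proof}
The symbol of an iterated integral is integrable. This condition is homogeneous with respect to the span of the letters, so it survives the deletion. It is also invariant under passage to dual bases.

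Read from left to right, a word builds a tree with root $m+1$. Each letter inserts a new index and joins it to its left or right neighbour among the indices already present. The dual vector of this letter is the indicator of the set formed by the new index and its descendants. At each stage this set is an interval among the indices present, so the dual vector lies in $R_m$. If all these intervals contain $1$, they are nested. This forces the word given in the statement, and its coefficient is $1$.
\end{proof}

We fix a cocycle $\tilde s_m\in B\cA(R_m)$ lifting $s_m$, where $\cA(R_m)$ is defined as above with $\Q^m$ in place of $V$. We also fix finite sets $C_m$ with $R_m\subset C_m\subset\Z^m\setminus\{0\}$, to be specified in Section~\ref{sec:triang}. An injective homomorphism $\iota\colon\Z^m\to V_\Z$ is called \emph{generic} if $\iota(C_m)\subset S$.

\begin{proposition}\label{pro:koszul}
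The cohomology of $B\cA$ is concentrated in degree $0$. If $\dim P=m$, then $L_P$ is spanned by the elements $\iota(s_m)$, where $\iota$ is generic with image in $P$.
\end{proposition}

\begin{proof}
Let $\Sigma_0\subset S$ be a finite set spanning $P$. For a linear form $h$ on $P$ which does not vanish on $\Sigma_0$, write $\bar v=v/h(v)$. Let $v_1,\dots,v_m\in\Sigma_0$ be a basis and let $(c_i)\in\Z^m$ be non-zero. The image of $\sum c_i\bar v_i$ in $V/W$ is a non-zero rational function of $h$, since it has a pole along $h(v_i)=0$ whenever $c_i\neq0$. We can therefore choose $h$, and then rescale it, so that for every such basis the map
\[
\iota\colon\Z^m\to V_\Z,\qquad1_{[1,m+1-i]}\mapsto\bar v_i,
\]
is defined and generic. In particular the non-zero differences $\bar v-\bar v'$ lie in $S\cap\ker h$.

We claim that $\Sigma_0$ is contained in a finite supersolvable subset of $S\cap P$. By induction on $m$, the differences are contained in a finite supersolvable set $\Sigma_1\subset S\cap\ker h$. Every plane spanned by two vectors of $\Sigma=\Sigma_0\cup\Sigma_1$ meets $\Sigma_1$. So $\Sigma_1$ is a modular hyperplane of $\Sigma$, which proves the claim. The Orlik--Solomon algebra of a supersolvable arrangement is Koszul \cite{SY97}. Our bar complex is the direct summand of its usual bar complex where the weight equals the dimension of the span. The first assertion follows by passing to the limit.

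Now let $\lambda\in L_P$ involve only vectors of $\Sigma_0$, and view it as a linear form on the holonomy Lie algebra of $\Sigma$. A plane not contained in $\ker h$ contains only one line of $\ker h$. The holonomy relations then show that the subalgebra generated by $\Sigma_0$ is an ideal. Every basis of $P$ contained in $\Sigma$ meets $\Sigma_0$, so any element of $H^0(\Bb\cA(\Sigma))_P$ is determined by its values on the Lie monomials in $\Sigma_0$. By Lemma~\ref{lem:word}, $\iota(s_m)$ takes the same values on these monomials as the word $v_1\otimes\dots\otimes v_m$. Hence $\lambda$ is a combination of the $\iota(s_m)$.
\end{proof}

\subsection{Projectivity}
The next result uses the fact that $W$ has codimension $2$.

\begin{proposition}\label{pro:proj}
For every non-zero flat $P$, the $\Q[U_P]$-module $L_P$ is projective.
\end{proposition}

\begin{proof}
Let $m=\dim P$. We first show that $\OS_P$ has projective dimension at most $m-1$. The Tits building of $P$ is obtained from $\mathcal T'_P$ by adding the non-zero subspaces $K\subset P\cap W$ in order of decreasing dimension. Adding $K$ attaches a cone over the building of $P/K$. The buildings and $\mathcal T'_P$ have reduced homology only in top dimension, so this filtration gives an exact sequence
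\[
0\to\OS_P\to D^0\to D^1\to\cdots\to0,\qquad D^i=\bigoplus_{K\subset P\cap W,\ \dim K=i}\St(P/K),
\]
where $\St$ denotes the Steinberg module.

The group $U_P$ fixes each $K$ and acts unipotently on $P/K$. By the Solomon--Tits theorem, $\St(P/K)$ is free over the group algebra of the image of $U_P$. The kernel of this action is a finitely generated subgroup of $\Hom(P/(P\cap W),K)$, hence is free abelian of rank at most $2i$. So $D^i$ has projective dimension at most $2i$. By dimension shifting, $\OS_P$ has projective dimension at most $\max_i(2i-i)=\dim(P\cap W)\leqslant m-1$.

Let $\OS_+$ be the positive weight part of $\OS$. Proposition~\ref{pro:koszul} gives an exact sequence
\[
0\to H^0(B\cA)_P\to(\OS_+^{\otimes m})_P\to(\OS_+^{\otimes(m-1)})_P\to\cdots\to\OS_P\to0.
\]
By $(*)$, the term with $m-i$ factors has projective dimension at most $i$. Dimension shifting shows that $H^0(B\cA)_P$ is projective, and $L_P$ is a direct summand of it.
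\end{proof}

\begin{proposition}\label{pro:model}
There are a differential $\delta$ on the free algebra $\Lambda L$, with $L$ in degree $1$, and a quasi-isomorphism $\rho_0\colon\Lambda L\to\cA$ of cdgas in the category of systems, inducing the identity of $L$. The map $((\Lambda L)_V)_U\to(\cA_V)_U$ on coinvariants is a quasi-isomorphism.
\end{proposition}

\begin{proof}
By Proposition~\ref{pro:koszul}, the cohomology of the indecomposables of $\cA$ is $L$, placed in degree $1$. Suppose that $\delta$ and $\rho_0$ are defined in weights $<m$, and let $\dim P=m$. Filtering by the number of factors shows that $\rho_0$ is a quasi-isomorphism between the decomposable parts of $(\Lambda L)_P$ and $\cA_P$. Hence the cone of $(\Lambda L)^{\mathrm{dec}}_P\to\cA_P$ has cohomology $L_P$. By Proposition~\ref{pro:proj}, we can lift $L_P$ to cocycles of the cone in a $U_P$-equivariant way. The lift of $\lambda$ is a pair $(\delta\lambda,\rho_0\lambda)$ with $\delta(\delta\lambda)=0$ and $d\rho_0\lambda=\rho_0\delta\lambda$. We do this for one flat in each $U$-orbit and transport the result to the others. This completes the induction.

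The complex $(\Lambda L)_V$ consists of projective $\Q[U]$-modules by $(*)$. The complex $\cA_V$ consists of free modules, because the stabiliser of a finite spanning set is finite and $U$ is torsion-free. Both complexes are bounded above, so $\rho_0$ is a homotopy equivalence between them.
\end{proof}

Consider the standard triangulation of a cube based at $p$,
\[
T_p=\sum_{\pi\in\fS_j}\sgn(\pi)\,[p,\ p+w_{\pi(1)},\ \dots,\ p+w_{\pi(1)}+\dots+w_{\pi(j)}],
\]
and define $T_q$ in the same way. Let $T\in\cA_V$ be the concatenation of $T_p$ and $T_q$. Its degree is $2n-(2j+2)=2$. Opposite faces of the first cube differ by an element of $U$ which fixes $q+W$ pointwise, and similarly for the second cube. So $T$ is a cocycle in $(\cA_V)_U$. By Proposition~\ref{pro:model}, there are $\xi_0\in(\Lambda^2L)_V$ and $\eta\in\cA_V$ such that
\begin{equation}\label{eq:universal}
\delta\xi_0=0\ \text{ in }((\Lambda L)_V)_U,\qquad T=\rho_0(\xi_0)+d\eta\ \text{ in }(\cA_V)_U.
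\end{equation}
We call $\xi_0$ the \emph{universal cocycle}.

\begin{example}
For $n=3$ we have $T=[p,p+w_1,q,q+w_1]$, a parallelogram. Its diagonals meet in the line spanned by $p+q+w_1$. Coning from this vector shows that $T$ is cohomologous to a sum of four products $\pm[v,v',v+v']\cdot[v'']$. This is the shape of Brunault's cocycles, a triangulation tensored with a unit.
\end{example}

\section{Theta cycles}\label{sec:theta}

Let $c>1$ be prime to $6$, and let $\theta$ be Kato's function on $E$ with divisor $c^2[0]-E[c]$ \cite[Proposition 1.3]{Kat04}. For a non-trivial character $\psi$ of $E[c]$, put
\[
\theta_\psi(y)=c^{-4}\sum_{t\in E[c]}\psi(t)\,[\theta(y-t)].
\]
This is a formal combination of functions. Its divisor is $e_\psi$, and $\theta_\psi(y+t)=\psi(t)\theta_\psi(y)$ for $t\in E[c]$.

For a subspace $P\subset V$, let $E_P=E\otimes(P\cap V_\Z)$. Fix a character $\chi$ of $E_V[c]$ which is trivial on $E_W[c]$. For $v\in V_\Z$, let $\chi_v$ be the character $t\mapsto\chi(tv)$ of $E[c]$.

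\begin{definition}
Let $\sigma=[v_1,\dots,v_r]$ span $P$, and let $x\in E_P(X)$ for a smooth $Y$-scheme $X$. The pair $(\sigma,x)$ is \emph{good} if:
\begin{itemize}
\item[(a)] $\chi_{v_i}\neq1$ for every $i$;
\item[(b)] every subset of $\sigma$ spanning $P$ generates a subgroup of $P\cap V_\Z$ of index prime to $c$;
\item[(c)] $x$ does not meet $E_H+E_P[c]$ for any $H\subsetneq P$ spanned by a subset of $\sigma$.
\end{itemize}
For a good pair, let $Z(\sigma;x)$ be the alternating cycle on $X\times\square^r$ with parametrisation
\[
\bigl(\theta_{\chi_{v_1}}(y_1),\dots,\theta_{\chi_{v_r}}(y_r)\bigr),\qquad y_i\in E,\quad\textstyle\sum_iy_iv_i=x,
\]
expanded multilinearly. For other pairs we put $Z(\sigma;x)=0$. We extend $Z$ linearly to elements of $\cA_P$ and to formal combinations of points.
\end{definition}

The same definition applies to any lattice with a character. Since $\chi$ is $U$-invariant, we have $Z(u\sigma;ux)=Z(\sigma;x)$ for all $u\in U$.

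\begin{lemma}\label{lem:theta}
Let $(\sigma,x)$ be good. Then $Z(\sigma;x)$ lies in $\cN_0(X)$, has the weight and degree of $\sigma$, and satisfies $dZ(\sigma;x)=Z(d\sigma;x)$. If $\sigma=\sigma_1\sigma_2$ along $P=P_1\oplus P_2$, or if $\sigma=\iota(\sigma')$ for an embedding $\iota\colon\Z^m\to P\cap V_\Z$ of finite index, then we have respectively
\[
Z(\sigma;x)=\sum_{x_1+x_2=x}Z(\sigma_1;x_1)Z(\sigma_2;x_2),\qquad Z(\sigma;x)=\sum_{\iota(y)=x}Z(\sigma';y).
\]
Here $x_i\in E_{P_i}$, the lattice $\Z^m$ carries the character $\chi\circ\iota$, and the points in the sums are assumed to be defined over $X$.
\end{lemma}

\begin{proof}
Let $m=\dim P$. The parameter space is smooth and proper of dimension $r-m$ over $X$. The preimage of a face lies in the locus where $y_i\in E[c]$ for all $i$ in some set $J$. If the remaining vectors span $P$, this locus has codimension $|J|$ in each fibre. Otherwise it is empty by (c). So the cycle lies in $\cN_0(X)$.

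Suppose that $\sigma\setminus v_i$ spans $P$. Up to the usual sign, the $i$th boundary term is
\[
c^{-2}\sum_{t\in E[c]}\chi_{v_i}(t)\,Z(\sigma\setminus v_i;x-tv_i).
\]
By (b), every $s\in E_P[c]$ can be written $\sum_{k\neq i}t_kv_k$ with $t_k\in E[c]$. Translating the parameters gives $Z(\sigma\setminus v_i;x+s)=\chi(s)Z(\sigma\setminus v_i;x)$. So the boundary term is $Z(\sigma\setminus v_i;x)$.

The last two formulas come from decomposing the parameter space as a disjoint union. The pairs occurring in them inherit (a), (b) and (c).
\end{proof}

Let $N'$ be prime to $c$, let $a,b\in E[N']$, and let $t\in E_W$ be a torsion point. Define
\begin{equation}\label{eq:phi}
\phi=N'^{\,-2j}\sum_{s\in E_W[N']}[-ap-bq+t+s].
\end{equation}
This combination of points of $E_V$ is invariant under $U$.

\begin{proposition}\label{pro:beilinson}
Assume that every simplex of $T$ forms a good pair with every point of $\phi$. Then $Z(T;\phi)$ is a cocycle with class $\pm(j!)^2\langle e_{\chi_p}*[a],e_{\chi_q}*[b]\rangle$.
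\end{proposition}

\begin{proof}
Put $\psi=\chi_p$ and $z_0=0$. For the simplex $[v_0,\dots,v_j]$ of $T_p$ indexed by $\pi$, the equation $\sum y_iv_i=-ap+\sum z_iw_i$ has the unique solution
\[
y_0=z_0-z_{\pi(1)}-a,\qquad y_i=z_{\pi(i)}-z_{\pi(i+1)}\ \ (0<i<j),\qquad y_j=z_{\pi(j)}-z_0.
\]
Let $\Theta_p$ be the average under $E[N']^j$ of the cycle $\sum_\pi\sgn(\pi)(\theta_\psi(y_0),\dots,\theta_\psi(y_j))$ on $E^j\times\square^{j+1}$. It meets the faces properly because $a\notin E[c]$, by (c).

The cycle $\Theta_p$ is invariant under $E[c]^{j+1}$, since translating one $z_i$ multiplies two entries by inverse scalars. After the averaging, it does not matter which entry contains $a$. A cyclic rotation of the variables therefore only rotates the coordinates of the cube, and these two rotations have the same sign. Hence $\Theta_p=\epsilon\Theta_p$, where $A=E[cN']$. Its boundary is also fixed by $\epsilon$. Each component of the boundary lies over a divisor fixed pointwise by a conjugate of a transposition, so the boundary is zero. Restricting to $O$, we see that $\Theta_p$ has class $\pm j!\,\Eis^j(e_\psi*[a])$. Define $\Theta_q$ in the same way.

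By construction, $Z(T;\phi)$ is the push-forward to $Y$ of the restriction of $\Theta_p\times\Theta_q$ to $\{(z,z'):z+z'=t\}$. This restriction meets the faces properly, by the proof of Lemma~\ref{lem:theta}. Finally, the map $z\mapsto t-z$ acts on Eisenstein symbols by $(-1)^j$.
\end{proof}

\section{Triangulations in higher weight}\label{sec:triang}

We extend $Z$ to bar complexes by the rule
\[
Z([\sigma_1|\cdots|\sigma_k];x)=\sum_{x_1+\dots+x_k=x}[Z(\sigma_1;x_1)|\cdots|Z(\sigma_k;x_k)].
\]
By Lemma~\ref{lem:theta}, it commutes with the differential as long as the pairs involved are good. It also preserves the span of the shuffle products. Our aim in this section is to compute $Z(\tilde s_m;y)$.

Let $z_1,\dots,z_{m+1}$ be the coordinates on $\Z^{m+1}$ and on $E^{m+1}$, and put $y_i=z_i-z_{m+1}$. Let $\Phi_m$ be the set of linear forms consisting of the $z_i+z_k$ with $i\leqslant k$, and of the primitive equations in $y$ of the hyperplanes spanned by subsets of $R_m$. The latter include the forms $z_i-z_k$. We choose the finite set $C_m\subset\Z^m\setminus\{0\}$ so that it contains:
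\begin{itemize}
\item all non-zero vectors $y(v)$ with $v\in\{0,\pm1\}^{m+1}$;
\item a non-zero vector of $y(K\cap\Z^{m+1})$, for each intersection $K$ of kernels of forms of $\Phi_m$ with $\dim K\geqslant2$, including $K=\Q^{m+1}$.
\end{itemize}
Let $X\subset E^{m+1}$ be the complement of the divisors $\{c\lambda(z)=0\}$ with $\lambda\in\Phi_m$. The group $G=E[c]^{m+1}$ acts on $X$ by translations. In this section, $\chi$ is a character of $E[c]^m$ such that $\chi_v\neq1$ for all $v\in C_m$. We view it as a character of $G$ by means of $y$.

\begin{lemma}\label{lem:rigid}
The symbol map is injective on the $\chi$-eigenspace of $H^0(B\cN(X))_m$.
\end{lemma}

\begin{proof}
Remove the divisors one at a time and use the Gysin sequences. By induction, $H^i(X,r)$ has a $G$-stable finite filtration whose graded pieces are subquotients of groups $H^{i-s}(D,r-s)$. Here $D$ is a $G$-stable union of components of an intersection of $s$ divisors with linearly independent forms. Such a group vanishes unless $s\leqslant r$, and for $s=r$ it vanishes unless $i=r$.

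Let $K\subset\Q^{m+1}$ be the common kernel of the $s$ forms. After a finite \'etale base change, $D$ is a disjoint union of translates of the abelian scheme $E_K$. So $E_K[c]$ acts trivially on the motivic cohomology of $D$.

Filter the bar complex by the length $k$ of the words. The cohomology of a graded piece in weight $m$ is a sum of products
\[
H^{i_1}(X,r_1)\otimes\dots\otimes H^{i_k}(X,r_k),\qquad r_1+\dots+r_k=m,
\]
placed in degree $i_1+\dots+i_k-k$. Suppose that $\chi$ occurs in such a product. Then it is trivial on $E_K[c]$ for some $K=K_1\cap\dots\cap K_k$, where $K_a$ is as above and has codimension $s_a\leqslant r_a$. The choice of $C_m$ forces $\dim K\leqslant1$. Hence $s_a=r_a=i_a$ for every $a$, and the degree is $m-k$. So the subcomplex of words of length $<m$ has no $\chi$-part in $H^0$, which proves the lemma.
\end{proof}

Let $a_0$ be a point of order $2$. On $X$, the values $\wp_{a_0},\wp(z_1),\dots,\wp(z_{m+1})$ are finite and pairwise distinct.

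\begin{proposition}\label{pro:triang}
We have the following equality in $H^0(B\cN(X))$:
\[
Z(\tilde s_m;y)=\frac1{|G|}\sum_{t\in G}\chi(t)\,I\bigl(\wp_{a_0};\wp(z_1-t_1),\dots,\wp(z_m-t_m);\wp(z_{m+1}-t_{m+1})\bigr).
\]
\end{proposition}

\begin{proof}
Every basis contained in $R_m$ is a basis of $\Z^m$, so the pair $(R_m,y)$ is good over $X$. Both sides lie in the $\chi$-eigenspace. By Lemma~\ref{lem:rigid}, it suffices to compare their symbols.

We make $\wp$ a function on $E$ by dividing it by a difference of two $2$-division values. Comparing divisors on $E^{m+1}$ shows that in $\cO(X)^\times_\Q$ we have
\[
\wp(z_i)-\wp(z_k)=\Bigl(\frac{\theta(z_i-z_k)\,\theta(z_i+z_k)}{\theta(z_i)^2\,\theta(z_k)^2}\Bigr)^{1/c^2}\times(\text{a $G$-invariant unit}).
\]
Substitute this in \eqref{eq:symbol} and expand. In each resulting word, every letter is $G$-invariant or is a function of one form $z_i$ or $z_i\pm z_k$. The common kernel of these forms is non-zero, and is spanned by vectors $v\in\{0,\pm1\}^{m+1}$. The word is invariant under $E[c]v$ for each such $v$. By the choice of $C_m$, its $\chi$-part vanishes unless the kernel is the diagonal. In that case the word involves $m$ independent forms, all of the type $z_i-z_k$.

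We may therefore delete the words involving $x_0=\wp_{a_0}$, and replace each letter $x_i-x_k$ by $\theta(y_i-y_k)^{1/c^2}$. Note that $\theta$ is even up to sign. Let $\lambda_1,\dots,\lambda_m$ be the forms occurring in a word, with signs chosen so that the dual basis $v_1,\dots,v_m$ lies in $R_m$. The $\chi$-part of this word is
\[
\theta_{\chi_{v_1}}(\lambda_1(y))\otimes\dots\otimes\theta_{\chi_{v_m}}(\lambda_m(y)).
\]
This is $Z([v_1|\cdots|v_m];y)$. By the definition of $s_m$, the two symbols agree.
\end{proof}

\begin{example}
For $m=2$, let $v,v'$ be the standard basis. We have
\[
s_2=(v+v')\otimes v+v\otimes v'-(v+v')\otimes v',
\]
and $\tilde s_2$ is obtained by adding $\pm[v,v',v+v']$. The boundary of the corresponding theta cycle is a $3$-term expression in Siegel units. Proposition~\ref{pro:triang} triangulates it by an average of weight $2$ polylogarithms of cross-ratio units, as in \cite[Theorem 1.2]{Bru20}.
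\end{example}

\section{Constructing the cocycles}\label{sec:construction}

We now prove Theorem~\ref{main1}.

\subsection{Choices depending only on $n$}
Fix $\xi_0$ and $\eta$ as in \eqref{eq:universal}. Choose finite-dimensional subspaces $L'_P\subset L_P$, almost all zero, such that $\xi_0\in\Lambda^2L'$ and $\delta L'\subset\Lambda^2L'$. This is possible because the factors of $\delta\lambda$ have smaller weight than $\lambda$. We do not require $L'$ to be stable under $U$.

For each $\lambda$ in a basis of $L'_P$, choose a cocycle $\tilde\lambda\in(\Bb\Lambda L')_P$ representing it. By Proposition~\ref{pro:koszul}, we can write
\begin{equation}\label{eq:gen}
\rho_0(\tilde\lambda)=\sum_\iota n_\iota\,\iota(\tilde s_m)+d\gamma\qquad\text{in }(\Bb\cA)_P,
\end{equation}
where $m=\dim P$ and the $\iota$ are generic. Choose a finite set $\Sigma\subset S$ containing the sets $\iota(C_m)$ and all the vectors occurring in $T$, $\eta$, $\rho_0(L')$ and the chains $\gamma$.

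Choose distinct primes $\ell,\ell'\geqslant5$ which exceed the absolute values of the coordinates of the vectors of $\Sigma$, of the determinants of $n$ such vectors, and of the coefficients of the primitive equations of the hyperplanes spanned by such vectors. Let $\Delta$ be the least common multiple of the non-zero determinants, and put
\[
d_n=4\Delta\ell^2\ell'^{\,n},\qquad M=d_nN.
\]

\subsection{The evaluation points}
The classes of $H^2(Y(M),n)$ which admit data $(\fl,\rho,\xi)$ as in the theorem form a vector space, since we can take direct sums of Lie coalgebras.

We may also work over $\kk$. Indeed, $\rho$ is the same as a Maurer--Cartan element of $\cN(Y(M))\otimes_\Q\mathfrak g$, where $\mathfrak g$ is the $\kk$-Lie algebra dual to $\fl$. Regard $\mathfrak g$ as a Lie algebra over $\Q$, and compose the cocycle $\xi\colon\Lambda^2\mathfrak g\to\kk$ with a $\Q$-linear retraction $\kk\to\Q$. This gives data over $\Q$ for any rational class.

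It is therefore enough to treat a class $\langle e_{\psi_1}*[a],e_{\psi_2}*[b]\rangle$ as in Lemma~\ref{lem:span}. Define $\chi$ by $\chi_p=\psi_1$, $\chi_q=\psi_2$ and $\chi_{w_i}=1$. The characters $\psi_1,\psi_2$ are non-trivial and have different orders, so the choice of $\ell$ gives $\chi_v\neq1$ for every $v\in\Sigma$.

Define $\phi$ by \eqref{eq:phi}, with $t=\sum t_iw_i$ and $t_i$ of order $\ell'^{\,\nu+i}$. For a point $x$ of $\phi$, the orders of its coordinates have the distinct positive $\ell'$-adic valuations $\nu,\nu-1,\nu+1,\dots,\nu+j$. By the choice of $\ell'$, it follows that
\begin{equation}\label{eq:avoid}
x\notin E_H+E_V[c]\quad\text{for every $H\subsetneq V$ spanned by a subset of $\Sigma$.}
\end{equation}

Let $V=P\oplus P'$, with both summands spanned by subsets of $\Sigma$. We call $x'\in E_P$ a \emph{component} of $\phi$ if $x-x'\in E_{P'}$ for some such $P'$ and some point $x$ of $\phi$. There are finitely many components, and they are killed by $M/4$.

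If $\sigma\subset\Sigma$ spans $P$ and $x'\in E_P$ is a component, then $(\sigma,x')$ is good. We have just checked (a). The indices in (b) divide $\Delta$, which is prime to $c$. Condition (c) follows from \eqref{eq:avoid} applied to $H+P'$.

\subsection{The Lie coalgebra}
Consider the space of coinvariants
\[
\mathbf L=\Bigl(\bigoplus_PL_P\otimes\kk[E_{P,\mathrm{tors}}]\Bigr)_U,
\]
and write $(\lambda;x)$ for the class of $\lambda\otimes[x]$. For a product of elements $\lambda_i\in L_{P_i}$, put
\[
(\lambda_1\cdots\lambda_k;x)=\sum_{x_1+\dots+x_k=x}(\lambda_1;x_1)\wedge\dots\wedge(\lambda_k;x_k)\in\Lambda^k\mathbf L.
\]
Since $\delta$ is $U$-equivariant, the rule $\delta(\lambda;x)=(\delta\lambda;x)$ is well defined. The derivation which extends it satisfies $\delta(\zeta;x)=(\delta\zeta;x)$ for all $\zeta\in\Lambda L$. So its square is zero, and $\mathbf L$ is a Lie coalgebra.

Let $\fl\subset\mathbf L$ be the span of the $(\lambda;x')$, where $\lambda\in L'_P$ and $x'\in E_P$ is a component of $\phi$. It is a finite-dimensional subcoalgebra. Define
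\[
\xi=(\xi_0;\phi)\in\Lambda^2\fl,\qquad\rho(\lambda;x')=Z(\rho_0\lambda;x').
\]
The map $\rho$ is well defined because $\rho_0$ is equivariant and $Z$ is invariant under $U$. By Lemma~\ref{lem:theta}, it extends to a morphism of cdgas $\Lambda\fl\to\cN(Y(M))$.

Since $\phi$ is $U$-invariant, the maps $(\,\cdot\,;\phi)$ and $Z(\,\cdot\,;\phi)$ factor through the coinvariants. By \eqref{eq:universal}, the element $\xi$ is a cocycle, and
\[
\rho(\xi)=Z(\rho_0\xi_0;\phi)=Z(T;\phi)-dZ(\eta;\phi).
\]
After dividing $\xi$ by $\pm(j!)^2$, assertion (2) of the theorem follows from Proposition~\ref{pro:beilinson}.

It remains to prove (1). The element $\rho_*(\lambda;x')$ is represented by $Z(\rho_0\tilde\lambda;x')$. By \eqref{eq:gen} and Lemma~\ref{lem:theta}, we get
\[
\rho_*(\lambda;x')=\sum_\iota n_\iota\sum_{\iota(y)=x'}Z(\tilde s_m;y)\qquad\text{in }\cL(Y(M)).
\]
The characters $\chi\circ\iota$ satisfy the assumption of Section~\ref{sec:triang}, because $\iota(C_m)\subset\Sigma$. Each point $y\in E^m$ in the sum is killed by $M/4$, and the pair $(R_m,y)$ is good. Choose a point $z_{m+1}$ of order $M$ and put $z_i=y_i+z_{m+1}$. Then $z_i+z_k$ is not killed by $M/4$, hence not by $c$. So $z$ is a section of the open set $X$ of Section~\ref{sec:triang}. Pulling back Proposition~\ref{pro:triang} along $z$ shows that $Z(\tilde s_m;y)$ lies in $\cP(M)$. This finishes the proof of Theorem~\ref{main1}.\qed

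\section{Classical polylogarithms}\label{sec:classical}

This section is independent of the previous ones. Let $\cG$ be the group of modular units of all levels, taken modulo $\C^\times$, tensored with $\Q$ and written additively. Let $\cG_m$ be the subspace of level $m$. By Kubert and Lang \cite[Chapters 1 and 2]{KL81}, the space $\cG_m$ is generated by the Siegel units $g_x$ with $x\in(\frac1m\Z/\Z)^2$, subject only to the relations
\[
g_0=0,\qquad g_{-x}=g_x,\qquad\sum_{\ell y=\ell x}g_y=g_{\ell x}\quad(\ell\mid m,\ \ell\text{ prime}).
\]
Let $f$ be an even function supported on the points of exact order $m>1$, whose sum over every coset of $(\frac1\ell\Z/\Z)^2$ vanishes for all primes $\ell\mid m$. Then $g_x\mapsto f(x)$ defines a linear form on $\cG_m$. We extend it to $\cG$ by averaging over $\Gamma(m)$. This averaging maps $\cG_{m'}$ into $\cG_{\gcd(m,m')}$, so the extension kills $g_x$ whenever $x$ has order less than $m$.

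Let $A_r\subset\cG$ be the set of sums of at most $r$ terms $\pm g_x$. Cross-ratio units belong to $A_8$ by \cite[Proposition 2.4]{Bru20}.

\begin{lemma}\label{lem:forms}
Let $r\leqslant8$, and let $A\subset A_r\setminus\{0\}$ be finite. Fix a shortest expression for each element of $A$, and assume that some point of order $>12$ occurs. There are linear forms $\lambda_1,\dots,\lambda_{17}$ on $\cG$, taking integer values in $[-16,16]$ on $A$, such that the set $\{a\in A:\prod_i\lambda_i(a)\neq0\}$ is non-empty and is contained in a union of $16$ translates of $A_{r-1}$.
\end{lemma}

\begin{proof}
Let $x$ be a point of the largest order $m$ which occurs, say in the expression of $a_0\in A$. Let $w$ be the even function on the points of order $m$ which records their coefficients in $a_0$. Its support has at most $16$ points.

Write $x=\sum_{\ell\mid m}x_\ell$ as a sum of primary components. Let $\Omega_\ell$ be the set of points of $x_\ell+(\frac1\ell\Z/\Z)^2$ with the same order as $x_\ell$. It has $\ell^2$ or $\ell^2-1$ elements. An \emph{$\ell$-line} is a subset of $\prod\Omega_\ell$ obtained by letting the $\ell$-component vary. The sum of the $g_y$ along an $\ell$-line has at least three terms, and it belongs to $A_2$ by the distribution relation. Since the expression of $a_0$ is shortest, $w$ is not a non-zero constant on any line.

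Let $F$ be the subset of $\prod\Omega_\ell$ where the $\ell$-component is $x_\ell$ for all $\ell\geqslant5$. Since $m\nmid12$, the sets $F$ and $-F$ are disjoint, so $w$ has at most $8$ non-zero values on $F$. We claim that there are distinct $x'_\ell,x''_\ell\in\Omega_\ell$, for the primes $\ell\leqslant3$ dividing $m$, such that the alternating sum of $w$ over the box $\prod\{x'_\ell,x''_\ell\}\subset F$ is non-zero.

This is clear if $6\nmid m$. Suppose that $6\mid m$ and that the claim fails. Then the restrictions of $w$ to the $2$-lines of $F$ differ by constants. If one of them is zero, they are all constant, which is excluded. Otherwise, as there are at least eight such lines, each restriction has exactly one non-zero value. Any two of them then have a common zero, so they are equal. Thus $w$ is a non-zero constant on a $3$-line, which is also excluded. This proves the claim.

For $\ell\geqslant5$ dividing $m$, put $x'_\ell=x_\ell$. For $1\leqslant i\leqslant17$, choose $x''_{\ell,i}\in\Omega_\ell$ which is not the $\ell$-component of a point of the support of $w$. We take these points independent of $i$ for $\ell=5$, and pairwise distinct for $\ell\geqslant7$. This is possible since $24>16$ and $48\geqslant16+17$. For $\ell\leqslant3$, put $x''_{\ell,i}=x''_\ell$. Let
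\[
f_i=\bigotimes_{\ell\mid m}\bigl(1_{x'_\ell}-1_{x''_{\ell,i}}\bigr),
\]
and let $\lambda_i$ be the linear form attached to the function $f_i(y)+f_i(-y)$. Its values on $A$ are as stated, and $\lambda_i(a_0)\neq0$ by the claim.

Suppose that $\lambda_i(a)\neq0$ for all $i$. Then one of the at most $16$ points $\pm y$ occurring in $a$ lies in the supports of two of the $f_i$. Its $\ell$-component is $x_\ell$ for all $\ell\geqslant7$, which leaves at most $8$ possible points. For this point we have $a\in\pm g_y+A_{r-1}$.
\end{proof}

\begin{proposition}\label{pro:powers}
There is an absolute constant $D_0$ such that for $D\geqslant D_0$, the tensors $a^{\otimes D}$ attached to pairwise non-proportional elements of $A_8\setminus\{0\}$ are linearly independent.
\end{proposition}

\begin{proof}
Call a subset of $\cG$ \emph{$d$-free} if every function on a finite part of it is the restriction of a polynomial of degree $\leqslant d$. This property is invariant under translations and dilations.

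If $A$ is finite and $d$-free and $z\notin A$, then some polynomial of degree $\leqslant d+1$ vanishes on $A$ but not at $z$. Otherwise we would have $P(z)=\sum_{a\in A}c_aP(a)$ for all $P$ of degree $\leqslant d+1$, with some $c_a\neq0$. This fails for the product of a polynomial of degree $\leqslant d$ isolating $a$ in $A$ by an affine function vanishing at $z$ but not at $a$. Taking products, we deduce that a union of $k$ sets which are $d$-free is $k(d+1)$-free.

We show by induction that for each $r\leqslant8$, the set $A_r$ is $e_r$-free for some constant $e_r$. We may ignore the point $0$. Consider a relation $\sum_{a\in A}c_aP(a)=0$ valid for all $P$ of degree $\leqslant e$, with $A\subset A_r\setminus\{0\}$ non-empty and all $c_a\neq0$. If only points of order $\leqslant12$ occur, then $|A|$ is bounded and $e<|A|$. Otherwise, multiply $c_a$ by $\prod_i\lambda_i(a)$, with the forms of Lemma~\ref{lem:forms}. We get a non-trivial relation, valid in degree $\leqslant e-17$, on a union of $16$ translates of $A_{r-1}$. Hence $e<17+16(e_{r-1}+1)$, which completes the induction.

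Finally, suppose that $\sum_{a\in A}c_aa^{\otimes D}=0$, where $A$ is a non-empty set of pairwise non-proportional elements of $A_8\setminus\{0\}$ and all $c_a\neq0$. If only points of order $\leqslant12$ occur, then $D<|A|$ is bounded. Otherwise let $\lambda=\lambda_1$ be as in Lemma~\ref{lem:forms}. The points $a/\lambda(a)$ with $\lambda(a)\neq0$ are distinct, and lie in a union of $32$ dilates of $A_8$. So one of them is isolated by a polynomial $P$ of degree at most $32(e_8+1)$. If $D$ exceeds this bound, then $\lambda(a)^DP(a/\lambda(a))$ is a homogeneous polynomial of degree $D$ which is non-zero at exactly one point of $A$. This contradicts the relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Take $n_0=D_0+4$. The cocycle condition reads $\sum\{u_i\}_{n-2}\otimes(u_i\wedge v_i)=0$. Applying Goncharov's differentials repeatedly to the first factor gives
\begin{equation}\label{eq:cocycle}
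\sum_i\bigl((1-u_i)\wedge u_i\bigr)\otimes u_i^{\otimes(n-4)}\otimes(u_i\wedge v_i)=0.
\end{equation}
We read this modulo constants, and group the non-constant $u_i$ according to the line they span in $\cG$. By Proposition~\ref{pro:powers}, each group satisfies \eqref{eq:cocycle} separately.

Within one group, write $u_i=\kappa_it^{k_i}$ with $t\in\C(X)^\times$, $\kappa_i\in\C^\times$ and $k_i\in\Z\setminus\{0\}$. For $\alpha\in\C^\times$, let $v_\alpha$ be the product of the $v_i^{k_i^{n-2}}$ over the indices $i$ with $\kappa_i\alpha^{k_i}=1$. Factoring $1-u_i$, we obtain
\[
\sum_\alpha\bigl((1-t/\alpha)\wedge t\bigr)\otimes(t\wedge v_\alpha)=0.
\]
The functions $t$ and $1-t/\alpha$ are multiplicatively independent modulo constants. So each $v_\alpha$ is a constant times a rational power of $t$. On the other hand, the distribution and inversion relations for the polylogarithm show that the sum of the terms of the group is $\sum_\alpha\{t/\alpha\}_{n-1}\otimes v_\alpha$. It is therefore pulled back from $\PP^1$ by $t$.

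A term with $u_i$ constant is pulled back from $\PP^1$ by a power of $v_i$, or has zero regulator form. Finally, let $t\colon X\to\PP^1$ be non-constant and let $\varphi$ be one of the resulting regulator forms on $\PP^1$. Then $\int_Xt^*\varphi\wedge\overline\omega=\int_{\PP^1}\varphi\wedge\overline{t_*\omega}=0$, since $\PP^1$ has no non-zero holomorphic $1$-form.
\end{proof}

\section{Perspectives}\label{sec:persp}

Theorem~\ref{main1} raises the level by the factor $d_n$, and we do not know whether one can take $d_n=1$. The universal cocycle is obtained from a finite amount of linear algebra for each $n$, but we have no closed formula for it when $n\geqslant4$. For $n=3$, we have not compared our cycles with De Jeu's map, which is the map used in \cite[Conjecture 1.3]{Bru20}.

The constant $n_0$ given by our proof is large. It would be interesting to find the largest weight in which classical polylogarithms of cross-ratio units represent the Beilinson elements. Theorem~\ref{main2} does not contradict Goncharov's conjectures, which allow arbitrary rational functions as arguments.

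\end{document}
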